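\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\def\bs{\backslash}
\def\Q{{\mathbb Q}} \def\R{{\mathbb R}} \def\Z{{\mathbb Z}}
\def\Af{{\mathbb A}_f}
\def\A{\mathcal{A}} \def\B{\mathcal{B}} \def\CO{\mathcal{O}} \def\CS{\mathcal{S}}
\def\Ga{\Gamma} \def\La{\Lambda} \def\la{\lambda} \def\ve{\varepsilon}
\def\p{\mathfrak{p}} \def\q{\mathfrak{q}}
\def\g{\mathfrak{g}} \def\h{\mathfrak{h}} \def\m{\mathfrak{m}}
\def\GL{\operatorname{GL}} \def\SL{\operatorname{SL}}
\def\PGL{\operatorname{PGL}} \def\PGSP{\operatorname{PGSp}}
\def\Cov{\operatorname{Cov}} \def\Nm{\operatorname{Nm}}
\def\Ht{\operatorname{ht}} \def\vol{\operatorname{vol}}
\def\aff{\mathrm{aff}} \def\ad{\mathrm{ad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Finite quotients of apartments and the homology of finite quotients of buildings}
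\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Closed geodesics generate the homology of a finite graph. We prove an analogue in every rank and for every split type: the top rational homology of a congruence quotient of a $p$-adic Bruhat--Tits building is spanned by the finite quotients of apartments immersed in it (Theorem \ref{homology}). The underlying global group is assumed to split over a CM extension in which the given place splits. The conclusion extends to all cocompact lattices in split groups of type $B_n$, $C_n$ $(n\ge2)$, $G_2$, $F_4$, $E_7$ and $E_8$, including $\PGSP_4$. For these types, in rank $r$ and at level $N$, tori with $O((\log N)^r)$ chambers suffice, and this order is optimal (Theorem \ref{small}). We also prove a Liv\v sic theorem in top degree for the space of apartments (Theorem \ref{livsic}).
\end{abstract}

\maketitle

\section{Introduction}

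Let $\B$ be the Bruhat--Tits building of a split simple group of rank $r$ over a $p$-adic field, and let $\B_\Ga$ be its quotient by a torsion-free cocompact lattice $\Ga$. When $r=1$ this is a finite graph, and its closed geodesics have two basic properties. They determine the spectrum: by Ihara's theorem \cite{Ih}, their zeta function agrees with a Langlands $L$-function up to a factor whose exponent is the Euler characteristic. They also determine the topology, since they generate $H_1(\B_\Ga)$. The second property has a sharper form, the theorem of Liv\v sic \cite{Liv}: a function of paths whose sum around every closed geodesic vanishes is a coboundary.

The first property was carried over to $\PGL_3$ in \cite{KL}, to $\PGSP_4$ in \cite{FLW}, and recently to $\PGL_n$ in \cite{KY}. Kang, Li and Wang \cite{KLW} found that the identities in rank two hold as well for finite quotients of a single apartment, which they view as the case of a residue field with one element. These flat complexes have a second role. An apartment of $\B$ on which a subgroup of $\Ga$ acts cocompactly by translations gives a simplicial torus immersed in $\B_\Ga$, and hence an $r$-cycle. By the theorem of Garland and Casselman \cite{Ga,Ca}, the reduced rational homology of $\B_\Ga$ is concentrated in degree $r$. So the second property becomes a question: do the finite quotients of apartments span the homology of a finite quotient of the building?

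Periodic apartments are known to exist in great generality; see \cite{CC}. For certain real locally symmetric spaces, periodic flats have been shown to give many independent homology classes in suitable covers \cite{AN,ST}. For non-compact quotients over function fields, Kondo and Yasuda \cite{KoY} proved that Borel--Moore homology is generated by modular symbols, which are non-compact apartments joining cusps. On the dynamical side, A. and S. Katok \cite{KK} conjectured a Liv\v sic theorem in top degree for the standard Anosov actions of $\Z^r$ and $\R^r$, and proved it for toral automorphisms. Ram\'irez \cite{Ra} obtained a version for certain Weyl chamber flows, with all invariant distributions in place of periodic orbits. None of these results gives a spanning theorem for $\B_\Ga$. The proof for graphs rests on splicing paths, and there is no such operation on tori: prescribing one period of an apartment leaves the others uncontrolled.

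Our aim is to answer the question. We consider congruence subgroups of a totally definite group which splits over a CM extension in which the given place splits. Such lattices exist in every split simple group over every $p$-adic field. For them we prove that periodic apartments span $H_r(\B_\Ga,\Q)$ (Theorem \ref{homology}), and that they are the only obstructions to solving the cohomological equation of degree $r$ (Theorem \ref{livsic}). In types $B_n$, $C_n$ $(n\geq 2)$, $G_2$, $F_4$, $E_7$, $E_8$ the spanning theorem follows for every cocompact lattice (Theorem \ref{all}). When $-1$ lies in the Weyl group, tori with $O((\log N)^r)$ chambers already span the homology at level $N$, while for principal congruence subgroups there are no tori of smaller order (Theorem \ref{small}).

Some lattices are not covered. In type $A_n$ with $n\ge2$ we treat those defined by Hermitian forms over a field, but not those defined by noncommutative division algebras. Some lattices of types $D_n$ and $E_6$ are also left out, and we do not treat positive characteristic.

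The proofs go through one statement, called (P): if a function has sum zero on every periodic apartment, then the sum of its correlations with any other function vanishes. We formulate (P) in \S2. In \S3 it is proved when $-1$ is in the Weyl group, by restricting to Hecke translates of a product of graphs. The idea of such a restriction is due to Burger and Sarnak \cite{BS}, and was applied to cohomology by Harris and Li \cite{HL}. In the remaining types, which include $\PGL_3$, no such product exists. We handle them in \S4 by induction over Levi subgroups, chosen so that the period of the center is logarithmic in the discriminant. Torus orbits with logarithmic periods have long served as examples of irregular behavior; see \cite{ELMV}. Here we show that distant points of such a period decorrelate. That section, and no other, uses the equidistribution theorem of Einsiedler, Lindenstrauss, Mohammadi and Wieser \cite{ELMW}. The main theorems are deduced from (P) in \S5.

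\section{Preliminary}

\subsection{Arithmetic quotients of buildings}
Fix a totally real number field $K$, a totally imaginary quadratic extension $E$, and two distinct finite places $\p,\q$ of $K$ which split in $E$. The place $\q$ is auxiliary. Put $F=K_\p$, with ring of integers $\CO$, uniformizer $\varpi$ and residue field of size $q$, and fix an embedding $E\subset F$.

Call a $K$-group $G$ {\it admissible} if it is absolutely almost simple, simply connected and split over $E$, and $G(K\otimes\R)$ is compact. Twisting a split group by a Chevalley involution gives an admissible group of each type. The special unitary groups of totally definite Hermitian forms over $E$ are examples.

An admissible $G$ has a maximal $K$-torus $T$ which splits over $E$. Indeed, the intersection of a Borel subgroup over $E$ with its conjugate is defined over $K$, and it has no unipotent radical because $G$ is anisotropic. Fix any such $T$, and let $r$ be its dimension and $W$ its Weyl group. Since $T$ is anisotropic, the conjugation of $E/K$ acts by $-1$ on its characters. Hence for each root $\beta$ the root groups of $\pm\beta$ generate a $K$-subgroup $S_\beta$, which is admissible of rank one. Thus $S_\beta$ is the norm one group of a totally definite quaternion algebra.

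Let $\Af$ be the finite adeles of $K$ and $\Af^\p$ those away from $\p$. The space $[G]=G(K)\bs G(\Af)$ is compact, and we give it the invariant probability measure. For a compact open $U\subset G(\Af^\p)$, strong approximation gives
$$[G]/U=\Ga\bs G(F),\qquad \Ga=G(K)\cap U.$$
These $\Ga$ are the congruence subgroups. Using a fixed faithful representation of $G$, let $U(N)$ and $\Ga(N)$ be the principal congruence subgroups modulo a positive integer $N$. We say that $\Ga$ has {\it level $N$} if $U\supset U(N)$.

Fix a $K$-basis of the Lie algebra $\g$. For an automorphism $\theta$ of $\g\otimes K_v$, let $\|\theta\|_v$ be the largest normalized absolute value of an entry of $\theta$ or $\theta^{-1}$. For an automorphism over $\Af$ put $\|\theta\|=\prod_v\|\theta\|_v$. This is submultiplicative. We apply it to elements of $G$ through the adjoint action.

\subsection{Periodic apartments}
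Let $\B$ be the building of $G(F)$ and $\A$ the apartment of $T$. The coroot lattice $\La=T(F)/T(\CO)\cong\Z^r$ acts on $\A$ by translations. It also acts on
$$\Omega_\Ga=\Ga\bs G(F)/T(\CO),$$
the space of parametrized apartments modulo $\Ga$. A point $y$ of $\Omega_\Ga$ is {\it periodic} if its stabilizer $\La_y$ has finite index in $\La$. A point of $[G]$ is periodic if its image in $\Omega_\Ga$ is; this does not depend on $U$.

Suppose $\Ga$ is torsion-free. Orient the chambers of $\B_\Ga=\Ga\bs\B$ by the types of their vertices. Then $H_r(\B_\Ga,\Q)$ is the space of {\it harmonic} functions $c$ on chambers, that is, those with sum zero over the $q+1$ chambers around each panel. Fix a chamber $C_0$ of $\A$, and put $\ve(wC_0)=(-1)^{\ell(w)}$ for $w$ in the affine Weyl group $W_\aff$. A periodic point $y$ represented by $g\in G(F)$ gives an immersion of the simplicial torus $\La_y\bs\A$ in $\B_\Ga$, with fundamental cycle
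$$[y]=\sum_{C\in\La_y\bs\A}\ve(C)\,gC\in H_r(\B_\Ga,\Z).$$
The {\it volume} of $y$ is the number of chambers of $\La_y\bs\A$. We write $(c,[y])$ for the inner product in which the chambers are orthonormal.

\subsection{Correlations}
All functions are real valued. The group $G(\Af)$ acts on functions on $[G]$ by right translation. Put $\Cov(f,\psi)=\int f\psi-\int f\int\psi$. We use the following standard bound. Let $v\in\{\p,\q\}$, and let $J$ be an open subgroup of a fixed maximal compact subgroup of $G(K_v)$. Then for $J$-invariant $f,\psi\in L^2([G])$ and $g\in G(K_v)$,
\begin{equation}\label{decay}
|\Cov(gf,\psi)|\ll \vol(J)^{-1}\|g\|^{-\eta}\,\|f\|_2\|\psi\|_2 .
\end{equation}
Here $\eta>0$ and the implied constant depend only on the local group $G(K_v)$ and its norm. Indeed, $G(K_v)$-invariant functions are constant by strong approximation. For $r\ge2$ the bound then follows from \cite{Oh}. For $r=1$ it follows from the Jacquet--Langlands correspondence and \cite{GJ}. See also \cite{COU}.

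Let $\CS(G)$ be the space of locally constant functions on $[G]/T(\CO)$. For a subgroup $\La_1$ of finite index in $\La$ and $f,\psi\in\CS(G)$, put
$$\Pi_{\La_1}(f,\psi)=\sum_{a\in\La_1}\Cov(af,\psi),\qquad \Pi=\Pi_\La .$$
The sum converges absolutely by (\ref{decay}). At a periodic point $y$, the {\it $\La_1$-mean} of $f$ is the average of the periodic function $a\mapsto f(ya)$ on $\La_1$. The statement to be proved in \S3 and \S4 is the following.

\medskip
\noindent{\bf (P)} {\it If $f\in\CS(G)$ has $\La$-mean zero at every periodic point, then $\int f=0$ and $\Pi(f,\psi)=0$ for all $\psi\in\CS(G)$.}
\medskip

It suffices to prove (P) with $\La$ replaced by one subgroup $\La_1$ of finite index. For if $f_1=\sum af$, with $a$ running over representatives of $\La/\La_1$, then the $\La_1$-means of $f_1$ are $[\La:\La_1]$ times the $\La$-means of $f$, and $\Pi_{\La_1}(f_1,\psi)=\Pi(f,\psi)$.

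\begin{proposition}\label{rankone}
Property {\rm (P)} holds when $r=1$.
\end{proposition}
\begin{proof}
This is the classical argument. Choose a torsion-free $\Ga$ such that $f$ is a function on $\Omega_\Ga$. This space consists of the bi-infinite non-backtracking walks in the bipartite graph $\B_\Ga$ which start at a vertex of a given type, and a generator $a$ of $\La$ shifts by two steps. As $f$ depends on finitely many steps, it is a function on the arcs of a finite strongly connected directed graph, whose vertices are non-backtracking walks of a fixed length. Its sum over each closed directed walk is zero. So $f=af'-f'$ with $f'\in\CS(G)$, and the sum $\Pi(f,\psi)$ telescopes.
\end{proof}

\subsection{Harmonic functions}
Let $c\in H_r(\B_\Ga,\Q)$, and let $\|c\|^2$ be the mean of $c^2$ over the chambers of $\B_\Ga$. For a chamber $C$ of $\A$ define $c_C\in\CS(G)$ by $c_C(\Ga g)=c(gC)$.

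\begin{proposition}\label{harmonic}
Let $f=\sum\ve(C)c_C$, where $C$ runs over representatives of the $\La_1$-orbits of chambers of $\A$. The $\La_1$-mean of $f$ at a periodic point $y$ is a positive multiple of $(c,[y])$, and
$$\Pi_{\La_1}(f,c_{C_0})=\|c\|^2\sum_{w\in W_\aff}q^{-\ell(w)}\ \ge\ \|c\|^2 .$$
\end{proposition}
\begin{proof}
The first assertion holds because $\ve$ is invariant under $\La$. Harmonicity gives $\int c_C=0$. By induction on $\ell(w)$, it also shows that the sum of $c$ over the $q^{\ell(w)}$ chambers in position $w$ from $gC_0$ is $(-1)^{\ell(w)}c(gC_0)$. The stabilizer of $gC_0$ is transitive on these chambers. Hence $\Cov(c_{wC_0},c_{C_0})=(-q)^{-\ell(w)}\|c\|^2$. Multiply by $\ve(wC_0)$ and sum over $w$.
\end{proof}

\section{Periodic apartments and products of graphs}

In this section we assume that $-1\in W$, that is, $G$ has type $A_1$, $B_n$, $C_n$, $D_{2n}$, $G_2$, $F_4$, $E_7$ or $E_8$. Then there are $r$ pairwise strongly orthogonal roots $\beta_1,\dots,\beta_r$. The groups $H_i=S_{\beta_i}$ commute, so multiplication gives a homomorphism from $H=\prod H_i$ to $G$, which we suppress from the notation. Put $a_i=\beta_i^\vee(\varpi)$, and let $\La_1\subset\La$ be generated by $a_1,\dots,a_r$.

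Call $h=(h_i)\in[H]=\prod[H_i]$ periodic if each $h_i$ is. In that case $hg\in[G]$ is periodic for every $g\in G(K_\q)$. For a function $f$ on $[G]$ write $f_g(h)=f(hg)$.

\subsection{Restriction to Hecke translates}

\begin{proposition}\label{product}
Let $J\subset G(F)$ be a compact open subgroup. There are $C,\delta>0$, depending only on $G$ and $J$, with the following property. Let $N\ge2$, let $n\ge\log N$ be an integer, and let $f,\psi\in\CS(G)$ be invariant under $U(N)J$ and bounded by $1$. Suppose that $f$ has $\La_1$-mean zero at $hg$ for all periodic $h\in[H]$ and all $g\in G(K_\q)$ with $\|g\|\le e^{Cn}$. Then
$$\Big|\int f\Big|+|\Pi_{\La_1}(f,\psi)|\ll_{G,J} e^{-\delta n}.$$
\end{proposition}

\begin{proof}
Let $\Pi_i$ be the form $\Pi$ for $H_i$, and let $\CS_i^0\subset\CS(H_i)$ consist of the functions with mean zero at all periodic points. For $g$ as in the statement, $f_g\in\bigotimes_i\CS(H_i)$ has zero image in $\bigotimes_i(\CS(H_i)/\CS^0_i)$. So it is a sum of pure tensors, each with a factor in some $\CS_i^0$. By Proposition \ref{rankone},
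\begin{equation}\label{tensor}
\int_{[H]}f_g=0,\qquad (\Pi_1\otimes\dots\otimes\Pi_r)(f_g,\psi_g)=0.
\end{equation}

Consider the operators
$$\Theta_i=\sum_{|m|\le n}(a_i^m-a_i^n),\qquad \Theta=\Theta_1\cdots\Theta_r,$$
which kill constants. Apply (\ref{decay}) to $H_i$. On the $L^2$-functions fixed by $J\cap H_i(F)$ and $T(\CO)\cap H_i(F)$, the bilinear form $\Pi_i$ is bounded. It differs from the form $(\phi,\phi')\mapsto\int(\Theta_i\phi)\phi'$ by a form of norm $O(e^{-\delta n})$, for some $\delta>0$. Norms of forms on Hilbert spaces multiply under tensor products. Since $g$ commutes with $G(F)$, (\ref{tensor}) gives
\begin{equation}\label{onH}
\int_{[H]}\Phi(hg)\,dh\ll e^{-\delta n},\qquad\text{where }\Phi=(\Theta f)\psi .
\end{equation}

The function $\Phi$ is $O(n^r)$, and it is invariant under $U(N)J'$ for a subgroup $J'$ of index $e^{O(n)}$ in $J$. For $g_1\in G(K_\q)$, let $\Phi'(y)$ be the average of $\Phi(yg)$ over $g\in U(N)_\q\, g_1$. By (\ref{decay}) at $\q$,
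$$\Big\|\Phi'-\int\Phi\Big\|_2\ll e^{O(n)}\|g_1\|^{-\eta}.$$
Now $\Phi'$ is also invariant under $U(N)J'$. Each orbit of this group in $[G]$ has measure at least $e^{-O(n)}$, because the finite subgroups of $G(K)$ have bounded order. So a bound of the same shape holds in the supremum norm.

If $C$ is large, we can therefore choose $g_1$ so that $\Phi'=\int\Phi+O(e^{-n})$ everywhere, while $\|g\|\le e^{Cn}$ on $U(N)_\q\, g_1$. Averaging (\ref{onH}) over these $g$ yields $\int\Phi\ll e^{-\delta n}$, where we take $\delta\le1$. The same averaging applied to the first equation of (\ref{tensor}) yields $\int f\ll e^{-n}$.

Finally $\int\Phi=\Cov(\Theta f,\psi)$. Expand $\Theta$ and apply (\ref{decay}) to $G$. The terms using one of the subtracted elements $a_i^n$ contribute $O(n^rq^{-\eta n})$. The others form a truncation of $\Pi_{\La_1}(f,\psi)$ whose tail is exponentially small. After decreasing $\delta$, this proves the proposition.
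\end{proof}

Letting $n\to\infty$, we obtain

\begin{theorem}\label{Pone}
Property {\rm (P)} holds for every admissible group with $-1\in W$.
\end{theorem}

\subsection{Tori of logarithmic size}

\begin{theorem}\label{small}
Let $G$ be admissible with $-1\in W$. There is a constant $C_G$ such that, for every torsion-free congruence subgroup $\Ga$ of level $N\ge2$, the space $H_r(\B_\Ga,\Q)$ is spanned by the cycles $[y]$ of volume at most $C_G(\log N)^r$. If $\Ga=\Ga(N)$ with $N$ large and prime to $\p$, then every periodic point has volume $\gg(\log N)^r$.
\end{theorem}

\begin{proof}
Suppose $c\ne0$ is harmonic and orthogonal to all $[y]$ of volume at most $C_G(\log N)^r$. Normalize $\max|c|=1$. As $\B_\Ga$ has $N^{O(1)}$ chambers, $\|c\|^2\ge N^{-O(1)}$.

The box $X=\{0\le\beta_i\le1\text{ for all }i\}$ in $\A$ is a union of chambers. Its images under the group generated by the reflections $s_{\beta_i}$ form a fundamental domain for $\La_1$. Represent $s_{\beta_i}$ in $H_i(F)$, and put
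$$\phi=\sum_{C\subset X}\ve(C)c_C,\qquad f=\prod_i(1-s_{\beta_i})\,\phi .$$
Then $f$ is the function of Proposition \ref{harmonic}. Both $f$ and $c_{C_0}$ are $O(1)$, and they are invariant under $U(N)J$ for a group $J$ independent of $\Ga$. Take $n=\lceil C_1\log N\rceil$, with $C_1\geq1$ so large that the conclusion of Proposition \ref{product} would contradict $\Pi_{\La_1}(f,c_{C_0})\ge\|c\|^2$. It remains to verify the hypothesis of that proposition when $C_G$ is large.

Let $\|g\|\le e^{Cn}$. The Iwahori subgroup $I_i$ of $H_i(F)$ belonging to the edge $0\le\beta_i\le1$ fixes $X$ pointwise. So $\phi_g$ is invariant under $\prod I_iU_i$, where $U_i\subset H_i(\Af^\p)$ is a principal congruence subgroup of level $e^{O(n)}$. We may assume that $H_i(K)\cap U_i$ is torsion-free. Then $[H_i]/I_iU_i$ is the edge set of a connected bipartite graph $Y_i$ with $e^{O(n)}$ vertices, and $\phi_g$ is an $r$-cochain on $Y_1\times\dots\times Y_r$.

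A periodic point $h$ determines closed geodesics $z_i$ in $Y_i$, and all tuples of closed geodesics arise in this way. The $\La_1$-mean of $f$ at $hg$ is a positive multiple of the value of $\phi_g$ on the cycle $z_1\times\dots\times z_r$. The volume of $hg$ is at most a constant times the product of the lengths of the $z_i$.

By (\ref{decay}) applied to indicator functions of vertices, $Y_i$ has diameter $O(n)$. A breadth-first spanning tree then shows that $H_1(Y_i,\Z)$ is generated by closed geodesics of length $O(n)$. If $C_G$ is large, the assumption on $c$ says that $\phi_g$ vanishes on products of these. By multilinearity it vanishes on all products of cycles. This verifies the hypothesis and proves the first assertion.

For the second, let $\gamma\in\Ga(N)$ translate an apartment by $a\ne0$, and let $m$ be the dimension of the fixed representation of $G$. The element $\operatorname{tr}\gamma-m$ of $K$ is nonzero and bounded at the infinite places, since $\gamma\neq1$ lies in a compact group there. It is divisible by $N$ away from $\p$, and its absolute value at $\p$ is at most $e^{O(|a|)}$. The product formula gives $|a|\gg\log N$. By Minkowski's theorem, $[\La:\La_y]\gg(\log N)^r$ for every periodic $y$.
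\end{proof}

\section{Periodic apartments for types $A_n$, $D_n$ and $E_6$}

Now let $G$ have type $A_n$ $(n\ge2)$, $D_n$ $(n\geq4)$ or $E_6$. Choose an end node $\beta$ of the Dynkin diagram whose fundamental coweight $\la$ is minuscule, and whose removal leaves a diagram of type $A_{n-1}$, $A_{n-1}$ or $D_5$, respectively. Let $\alpha$ be the simple root adjacent to $\beta$. In this section $H$ is the derived group of the centralizer of $\la$, and $\h$ is its Lie algebra. By induction, starting from Proposition \ref{rankone}, we assume (P) for all admissible groups of the type of $H$.

Fix $f,\psi\in\CS(G)$, invariant under $U=\prod_{v\ne\p}U_v$ and under a compact open $J\subset G(F)$. Constants may depend on $G,f,\psi$, but not on the integers $k,j$ below. The letter $\kappa$ denotes a positive constant which may change from line to line.

\subsection{Twisted Levi subgroups}
Let $Z$ be the torus of elements of norm one in $E$. Conjugation sends $\la$ to $-\la$, so $\la$ defines an embedding $Z\to G_\ad$ over $K$. Fix $e\ge1$ such that $t\mapsto\la(t^e)$ lifts to $\mu:Z\to T$.

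Write $S=S_\beta$ as the norm one group of a quaternion algebra $D$, with $T\cap S$ the norm one group of $E\subset D$. The plane
$$V=\g_{\alpha+\beta}\oplus\g_\alpha\subset\g\otimes E$$
is the standard representation of $S$, and $D\otimes E=\operatorname{End}(V)$. The element $\la(t)$ acts on $V$ as $\operatorname{diag}(t,1)$. Hence the map $\SL(V)=S\to G_\ad$ extends over $E$ to a homomorphism
$$\varphi:\GL(V)\to G_\ad,\qquad\varphi(\operatorname{diag}(t,1))=\la(t).$$

For $b\in D^\times$, let $T_b,H_b,\h_b,\la_b,\mu_b$ be the conjugates of $T,H,\h,\la,\mu$ by $\varphi(b)$. They are also the conjugates by $b'=b/\sqrt{\operatorname{nrd}b}\in S(\bar K)$. The Galois group changes $b'$ only by the element $-1$ of $S$, which lies in $T$. So all these objects are defined over $K$, and $H_b$ is admissible. The map $(b,t)\mapsto\mu_b(t)$ is a $K$-morphism on $PD^\times\times Z$, and
\begin{equation}\label{lab}
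\la_b(t)=\varphi(1+(t-1)\pi_b),\qquad \pi_b=b\operatorname{diag}(1,0)b^{-1}.
\end{equation}

We record two algebraic facts.

\begin{proposition}\label{algebra}
{\rm (1)} If $\m$ is a proper $K$-subalgebra of $\g$ containing $\h_b$, then $(\m\otimes E)\cap V$ is the line $L_b=b\g_\alpha$.

{\rm (2)} Let $\sigma$ be a $K$-automorphism of $\g$ fixing $\h_b$ pointwise. Then either $\sigma=\la_b(t)$ with $t\in Z(K)$, or $\sigma\la_b\sigma^{-1}=\la_b^{-1}$.
\end{proposition}
\begin{proof}
(1) The intersection contains $L_b$. If it were $V$, then $\m\otimes E$ would also contain the conjugate plane $\g_{-\alpha-\beta}\oplus\g_{-\alpha}$. Both planes are stable under $\varphi(b)$, and together with $\h$ they generate $\g$. This would force $\m=\g$.

(2) No root $\rho$ is orthogonal to all roots of $H$. Otherwise $\rho^\vee$ is a multiple of $\la$, and $\rho^\vee=\pm2\la$ as $\la$ is minuscule. Then $\langle\beta,\rho^\vee\rangle=\pm2$, so $\rho=\pm\beta$, which is not orthogonal to $\alpha$. Hence the centralizer of $\h_b$ in $\g$ is the line tangent to $\la_b$. As $\sigma$ preserves the Killing form, it acts on this line by $\pm1$. If the sign is $+$, then $\sigma$ fixes the Lie algebra of $T_b$ pointwise, so it lies in the adjoint image of $T_b$. All simple roots other than $\beta$ are trivial on it, so $\sigma\in\la_b(Z(K))$.
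\end{proof}

In the second case of (2) we call $\sigma$ {\it reversing}. The quotient of two reversing automorphisms lies in $\la_b(Z(K))$.

\subsection{Levi subgroups with a short central period}
Choose a compact set $\mathcal C=\prod\mathcal C_v\subset PD^\times(\Af)$ such that $\mathcal Cx$ meets $PD^\times(K)$ for every $x\in PD^\times(\Af)$. Let $\Sigma$ be a finite set of finite places containing $\p$, $\q$ and those above $2$. We take it so large that for $v\notin\Sigma$:
\begin{itemize}
\item $E$ and $D$ are unramified at $v$, and $\mathcal C_v$ is the image of the units of a maximal order $\CO_{D,v}$ containing the integers of $E_v$;
\item $U_v=\{g:\|g\|_v=1\}$;
\item over the integers of the unramified quadratic extension of $K_v$, our basis of $\g$ spans a Chevalley lattice for $T$, the order $\CO_{D,v}$ becomes the endomorphism ring of the induced lattice in $V$, and $\varphi$ is integral.
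\end{itemize}
For $t\in Z(K_v)$ put $d_v(t)=\max(|t|_v,|t|_v^{-1})$, computed with any embedding $E\to\bar K_v$. Put $d=\prod_v d_v$ on $Z(\Af)$. Writing $\Nm$ for the norm of $E/K$, we have
\begin{equation}\label{eigen}
|\Nm(t-1)|_v=|t-1|_v^2/|t|_v\ \le\ d_v(t)\ \le\ \|\la_b(t)\|_v,
\end{equation}
the last because $t^{\pm1}$ are eigenvalues of $\la_b(t)$.

As $\p$ splits in $E$, there is $z\in Z(K)$ which is a unit away from $\p$ but not at $\p$. Replace $z$ by a power so that, for $v\in\Sigma\smallsetminus\{\p\}$, it is congruent to $1$ modulo the primes above $v$, and $\mu_b(z)\in U_v$ for all $b\in\mathcal C_v$. Put
$$u=z^e,\qquad R=d(u)>1.$$
Let $k$ run through the positive integers which are prime to the residue characteristics of $\Sigma$ and satisfy $|u^k-1|\ge|u-1|/2$ at all infinite places. There are infinitely many, as one sees by making $u^{k-1}$ close to $1$. For $v\notin\Sigma$, with residue field of size $q_v$, define $n_v\ge0$ by $|\Nm(u^k-1)|_v=q_v^{-2n_v}$. At the places of $\Sigma\smallsetminus\{\p\}$ we have $|u^k-1|_v=|u-1|_v$. So the product formula gives
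\begin{equation}\label{conductor}
\prod_{v\notin\Sigma}q_v^{2n_v}\asymp R^k .
\end{equation}

When $n_v>0$, choose $x_v\in D_v^\times$ such that $E_v\cap x_v^{-1}\CO_{D,v}x_v$ is the order of conductor $v^{n_v}$. Put $x_v=1$ at all other places. Choose $b=b_k\in D^\times$ whose image lies in $\mathcal Cx$.

\begin{proposition}\label{size}
{\rm (1)} We have $\mu_b(z^k)\in U_v$ for all finite $v\ne\p$.

{\rm (2)} Let $\xi\in Z(\Af)$ be trivial outside $\Sigma$, and let $t\in Z(K)$. Then $\|\la_b(t\xi)\|\ge d(\xi)$ if $t=1$, and $\|\la_b(t\xi)\|\gg R^k/d(\xi)$ if $t\ne1$.
\end{proposition}

\begin{proof}
Let $v\notin\Sigma$. By the choice of $x_v$, the largest entry of the idempotent $\pi_b$ has absolute value $q_v^{n_v}$. So $1+(u^k-1)\pi_b$ is integral with unit determinant, and $\|\la_b(u^k)\|_v=1$ by (\ref{lab}). With the choice of $z$, this proves (1).

We claim that for $v\notin\Sigma$,
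\begin{equation}\label{local}
\|\la_b(t)\|_v\ge q_v^{2n_v}|\Nm(t-1)|_v .
\end{equation}
If $q_v^{n_v}|t-1|_v\le1$, the right side is at most $|t|_v^{-1}$, and (\ref{eigen}) applies. Otherwise the matrix $1+(t-1)\pi_b$ has norm $q_v^{n_v}|t-1|_v$ and determinant $t$. Its adjoint action on the Lie algebra of $S$ then has norm $q_v^{2n_v}|t-1|_v^2/|t|_v$, as claimed.

Let $t\ne1$. Since $\Nm(t-1)$ is at most $4$ at each infinite place, the product formula together with (\ref{eigen}), (\ref{conductor}) and (\ref{local}) gives
$$\prod_{v\notin\Sigma}\|\la_b(t)\|_v\gg R^k\prod_{v\in\Sigma}d_v(t)^{-1}.$$
For $v\in\Sigma$ we have $\|\la_b(t\xi)\|_v\ge d_v(t\xi)\ge d_v(t)/d_v(\xi)$. Multiplying proves (2) for $t\neq 1$. The case $t=1$ is (\ref{eigen}).
\end{proof}

At $\p$ the element $b$ stays in a compact set. So modulo scalars we can write $b=s\cdot\operatorname{diag}(*,1)$, with $s$ in a fixed compact subset of $S(F)$. Over $F$, conjugation by $s$ carries $T,H,\mu$ to $T_b,H_b,\mu_b$. Let $z_\p$ and $u_\p$ be the ideles equal to $z$ and $u$ at $\p$ and to $1$ elsewhere, and put $a_0=\mu(z_\p)\in T(F)$. For an element $\zeta\in Z(K_\q)$ to be chosen below, put
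$$g_j=\mu_b(\zeta z_\p^j)\,s=g_0a_0^j\in G(\Af),\qquad j\in\Z .$$
The rational element $\mu_b(z^k)$ commutes with $H_b$. So Proposition \ref{size}(1) shows that
\begin{equation}\label{period}
hg_{j+k}=hg_j\quad\text{in }[G]/U,\qquad\text{for all }h\in[H_b].
\end{equation}
Thus $a_0$ has period dividing $k$ on the orbit $[H_b]g_0$, whereas the conductor (\ref{conductor}) is exponential in $k$.

\subsection{Intermediate subgroups}
Let $\mathbf G$ be $G$ or $G\times G$, and let $g\in\mathbf G(\Af)$. For a subspace $Y$ of $\operatorname{Lie}(\mathbf G)\otimes E$ with Pl\"ucker vector $p_Y$, let $\Ht_g(Y)$ be the product of the norms of $g^{-1}p_Y$ over all places of $E$, where $g$ acts trivially at infinity. For $g=1$ this is the usual height $\Ht(Y)$.

Write $g=\gamma^{-1}\omega$ with $\gamma\in\mathbf G(K)$ and $\omega$ in a fixed compact set. Since $\gamma$ is bounded at infinity, $\Ht_g(Y)\asymp\Ht(\gamma Y)$. The inequality $\Ht(Y\cap Y')\Ht(Y+Y')\le\Ht(Y)\Ht(Y')$ of \cite[Theorem 2.8.13]{BG} therefore gives, uniformly in $g$,
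\begin{equation}\label{heights}
\Ht_g(Y\cap Y'),\ \Ht_g(Y+Y')\ \ll\ \Ht_g(Y)\Ht_g(Y').
\end{equation}

The following is a special case of \cite[Theorem 1.1]{ELMW}. The complexity used there is comparable to a fixed power of $\Ht_g$.

\begin{theorem}[Einsiedler--Lindenstrauss--Mohammadi--Wieser]\label{equi}
Let $\mathbf H$ be a proper simply connected semisimple $K$-subgroup of $\mathbf G$, and let $g\in\mathbf G(\Af)$. Let $Q$ be the minimum of $\Ht_g(\operatorname{Lie}M)$ over the semisimple $K$-groups $M$ with $\mathbf H\subset M\subsetneq\mathbf G$. If a function $\Phi$ on $[\mathbf G]$ is invariant under the principal congruence subgroup of $\mathbf G(\Af)$ of level $N$, then
$$\Big|\int_{[\mathbf H]}\Phi(hg)\,dh-\int_{[\mathbf G]}\Phi\Big|\ll Q^{-\kappa}N\|\Phi\|_\infty ,$$
where $\kappa>0$ and the implied constant depend only on $\mathbf G$ and $K$.
\end{theorem}

We apply this to $H_b\subset G$ and to the diagonal copy of $H_b$ in $G\times G$. The required lower bounds for $Q$ are as follows.

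\begin{proposition}\label{complexity}
For each $k$ one can choose $\zeta$ so that, for all $|j|\le k/2$:
\begin{enumerate}
\item $\Ht_{g_j}(\m)\gg R^{\kappa k}$ for every proper $K$-subalgebra $\m$ of $\g$ containing $\h_b$;
\item $\Ht_{(g_j,g_0)}(\m)\gg R^{\kappa|j|}$ for every proper $K$-subalgebra $\m$ of $\g\oplus\g$ containing the diagonal of $\h_b$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) This holds for any $\zeta$. The element $\mu_b(\zeta z_\p^j)$ fixes $L_b$ pointwise, and it acts on $\wedge^2V$ by an idele of $E$ of absolute value one. As $s$ is bounded, $\Ht_{g_j}(V)\asymp1$ and $\Ht_{g_j}(L_b)\asymp\Ht(L_b)$. By Proposition \ref{algebra}(1) and (\ref{heights}),
$$\Ht(L_b)\ll\Ht_{g_j}(\m).$$
The Killing form and the conjugation of $E/K$ give a definite $S$-invariant Hermitian form on $V$. For this form $\pi_b$ is the orthogonal projection with kernel $L_b$. So the entries of $\la_b(-1)=\varphi(1-2\pi_b)$ have height $\ll\Ht(L_b)^{O(1)}$. On the other hand $\|\la_b(-1)\|\gg R^k$ by Proposition \ref{size}(2). Hence $\Ht(L_b)\gg R^{\kappa k}$.

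(2) Suppose the first projection $\m_1$ of $\m$ is proper. Then $\m_1\oplus\g=\m+(0\oplus\g)$, and the claim follows from (\ref{heights}) and part (1). The same applies to the second projection.

Otherwise, as $\g$ is simple, $\m=\{(\sigma X,X):X\in\g\}$ for a $K$-automorphism $\sigma$ fixing $\h_b$ pointwise. Its translate by $(g_j,g_0)^{-1}$ is the graph of $\theta=g_j^{-1}\sigma g_0$. Since $\det\theta=\pm1$, the Pl\"ucker coordinates of this graph include, up to sign, $1$ and the entries of $\theta$ and $\theta^{-1}$. Thus $\Ht_{(g_j,g_0)}(\m)\gg\|\theta\|^\kappa$, and we must bound $\|\theta\|$ from below. There are two cases by Proposition \ref{algebra}(2).

If $\sigma=\la_b(t)$, then $\theta=s^{-1}\la_b(tu_\p^{-j})s$. Proposition \ref{size}(2) gives
$$\|\theta\|\gg\min(R^{|j|},R^{k-|j|})=R^{|j|}.$$

If $\sigma$ is reversing, then $\theta=s^{-1}\la_b(\zeta^{-2e}u_\p^{-j})\sigma s$. Let $Q(\zeta)$ be the infimum of $\|\theta\|$ over all reversing $\sigma$ and all $|j|\le k/2$. Choose $\zeta_1\in Z(K_\q)$ with $d(\zeta_1^{2e})\asymp R^{k/4}$. If $\theta$ and $\theta'$ arise from $\zeta=1$ and $\zeta=\zeta_1$ respectively, then
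$$\theta'\theta^{-1}=s^{-1}\la_b(t\xi)s,\qquad\xi=\zeta_1^{-2e}u_\p^{i},$$
for some $t\in Z(K)$ and $|i|\le k$. Replacing $(t,i)$ by $(tu^{\pm k},i\mp k)$ changes the norm by a bounded factor, by Proposition \ref{size}(1). So we may assume $|i|\le k/2$, and then $R^{k/4}\ll d(\xi)\ll R^{3k/4}$. By Proposition \ref{size}(2), $\|\theta\|\,\|\theta'\|\gg R^{k/4}$. Hence $Q(\zeta)\gg R^{k/8}$ for at least one $\zeta\in\{1,\zeta_1\}$, and we choose that one.
\end{proof}

\subsection{Comparing correlations on $H_b$ and on $G$}
Let $\La'\subset\La$ be the coroot lattice of $H$, represented by elements of $(T\cap H)(F)$. Let $\La_1$ be generated by $\La'$ and $a_0$. Assume now that $f$ has $\La_1$-mean zero at all periodic points. On $[H_b]$ define
$$f_j(h)=f(hg_j),\qquad\psi_0(h)=\psi(hg_0),\qquad \tilde f=\sum_{-k/2<j\le k/2}f_j .$$
For $x\in H(F)$ we have $(sxs^{-1})g_j=g_jx$. We use conjugation by $s$ to identify $H(F)$ with $H_b(F)$. Then these functions lie in $\CS(H_b)$, and they are invariant under $J\cap H(F)$, which is independent of $j$ and $k$.

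If $h\in[H_b]$ is periodic, then so is $hg_0\in[G]$, by (\ref{period}). The $\La'$-mean of $\tilde f$ at $h$ is $k$ times the $\La_1$-mean of $f$ at $hg_0$, and so it is zero. Property (P) for $H_b$ gives
\begin{equation}\label{zero}
\sum_{-k/2<j\le k/2}\int_{[H_b]}f_j=0,\qquad
\sum_{-k/2<j\le k/2}\ \sum_{a\in\La'}c_k(j,a)=0,
\end{equation}
where
$$c_k(j,a)=\int_{[H_b]}f(hg_ja)\psi(hg_0)\,dh-\int_{[H_b]}f_j\int_{[H_b]}\psi_0 .$$

By Theorem \ref{equi} for $G$ and Proposition \ref{complexity}(1), we have $\int f_j=\int f+O(R^{-\kappa k})$ uniformly in $j$, and likewise for $\psi_0$. The first equation of (\ref{zero}) therefore gives $\int f=0$. Applying the same theorem to the function $(a_0^ja f)\psi$, with $j$ and $a$ fixed, we get
\begin{equation}\label{limit}
\lim_{k\to\infty}c_k(j,a)=\Cov(a_0^jaf,\psi).
\end{equation}

To pass to the limit in (\ref{zero}) we use two bounds, both uniform in $k$. First, (\ref{decay}) for $H_b$ gives
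$$c_k(j,a)\ll\|a\|^{-\eta},$$
since the constants there depend only on the local group $H(F)$. Second, apply Theorem \ref{equi} for $G\times G$ to the function $(af)\otimes\psi$, which has level $\ll\|a\|^{O(1)}$. With Proposition \ref{complexity}(2), this gives
$$c_k(j,a)\ll\|a\|^{O(1)}R^{-\kappa|j|}\qquad(|j|\le k/2).$$
A weighted geometric mean of the two bounds is $\|a\|^{-\eta/2}R^{-\kappa|j|}$, which is summable over $\Z\times\La'$. By dominated convergence, (\ref{zero}) and (\ref{limit}) yield $\Pi_{\La_1}(f,\psi)=0$.

This completes the induction. Combined with Theorem \ref{Pone}, it proves

\begin{theorem}\label{Pall}
Property {\rm (P)} holds for every admissible group.
\end{theorem}

\section{Homology and cocycles of finite quotients of buildings}

\subsection{The top homology}
If a harmonic function $c$ is orthogonal to every cycle $[y]$, then the function $f$ of Proposition \ref{harmonic}, with $\La_1=\La$, has mean zero at all periodic points. By Theorem \ref{Pall}, $\|c\|^2\le\Pi(f,c_{C_0})=0$. We have proved

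\begin{theorem}\label{homology}
Let $G$ be an admissible group of rank $r$ and of any type, and let $\Ga$ be a torsion-free congruence subgroup. Then $H_r(\B_\Ga,\Q)$ is spanned by the fundamental cycles of the simplicial tori $\La_y\bs\A$ immersed in $\B_\Ga$.
\end{theorem}

By \cite{Ga,Ca}, the Euler characteristic of $\B_\Ga$ is $1+(-1)^r\dim H_r(\B_\Ga,\Q)$. Thus for these quotients the Euler characteristic in the zeta identities of \cite{KL,FLW,KLW} has the same meaning as in Ihara's. Up to sign and the constant $1$, it is the number of homologically independent finite quotients of apartments.

\subsection{A Liv\v sic theorem}
A cocycle of degree $r$ for the action of $\La\cong\Z^r$ on $\Omega_\Ga$ is a single function. It is a coboundary if it has the form given in the next theorem.

\begin{theorem}\label{livsic}
Let $G$ be admissible, $\Ga$ a congruence subgroup, and $a_1,\dots,a_r$ a basis of $\La$. A locally constant function $f$ on $\Omega_\Ga$ has sum zero over every finite $\La$-orbit if and only if
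$$f=\sum_{i=1}^r(a_if_i-f_i)$$
for some locally constant functions $f_1,\dots,f_r$ on $\Omega_\Ga$.
\end{theorem}

\begin{proof}
One direction is clear. Suppose all the sums vanish, so that $\int f=0$ and $\Pi(f,\cdot)=0$ by Theorem \ref{Pall}. It suffices to show that $\nu(f)=0$ for every $\La$-invariant linear form $\nu$ on the locally constant functions on $\Omega_\Ga$. Averaging over $T(\CO)$ extends $\nu$ to a $T(F)$-invariant form on the space $\mathcal V$ of locally constant functions on $\Ga\bs G(F)$.

For a simplex $\tau$ of $\B$, let $e_\tau$ be averaging over the compact open subgroup $U_\tau^{(m)}$ of Schneider and Stuhler \cite{SS}. One has $e_{g\tau}=ge_\tau g^{-1}$, and for fixed $\tau$ these groups shrink to $1$ as $m\to\infty$. Meyer and Solleveld \cite[Theorem 2.12]{MS} proved that, for a finite convex subcomplex $\Delta$, the operator $\sum_{\tau\in\Delta}(-1)^{\dim\tau}e_\tau$ is a projection onto the sum of the spaces $e_x\mathcal V$ over the vertices $x$ of $\Delta$.

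Fix a vertex $x$ of $\A$, and take $m$ so large that $e_xf=f$. For every finite convex subcomplex $\Delta\subset\A$ containing $x$ we get
$$\nu(f)=\sum_{\tau\in\Delta}(-1)^{\dim\tau}\nu(e_\tau f).$$
As $e_\tau\mathcal V$ is finite-dimensional, $\nu\circ e_\tau$ is integration against a function in $\mathcal V$. Let $\psi_\tau$ be the $T(\CO)$-average of that function. For $a\in\La$,
$$\nu(e_{a\tau}f)=\nu(e_\tau a^{-1}f)=\Cov(a^{-1}f,\psi_\tau).$$
These terms are absolutely summable by (\ref{decay}). Letting $\Delta$ exhaust $\A$ gives
$$\nu(f)=\sum_{\tau\in\La\bs\A}(-1)^{\dim\tau}\,\Pi(f,\psi_\tau)=0.\qedhere$$
\end{proof}

\subsection{Arbitrary cocompact lattices}
For most types no arithmetic hypothesis is needed. The proof of the next theorem does not use \S4.

\begin{theorem}\label{all}
Let $\Ga$ be any cocompact lattice in a split simple adjoint group over a $p$-adic field, of rank $r\ge2$ and of type $B_n$, $C_n$, $G_2$, $F_4$, $E_7$ or $E_8$. Then $H_r(\Ga,\Q)$ is spanned by the fundamental classes of the subgroups $\Z^r\subset\Ga$ which translate an apartment.
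\end{theorem}

\begin{proof}
By Margulis' arithmeticity theorem \cite[Chapter IX]{Ma}, $\Ga$ is commensurable with the image of a $\p$-arithmetic subgroup of a simply connected absolutely almost simple group $G$ over a number field $K$. Here $G(K\otimes\R)$ is compact, so $K$ is totally real, and $G$ splits over $K_\p$.

Choose a totally imaginary quadratic extension $E$ in which $\p$ splits, and which is a field at each of the finitely many finite places where $G$ does not split. The group $G$ is an inner form and its center has order at most $2$, so it splits over every completion of $E$. By the Hasse principle for adjoint groups \cite[Chapter 6]{PlR}, it splits over $E$. Thus $G$ is admissible.

For these types the congruence kernel is central \cite[Theorem 9.24]{PlR}. It is then trivial, because $G$ is isotropic at the finite place $\p$ \cite{PrR}. So $\Ga$ contains, with finite index, the image of a torsion-free congruence subgroup $\Ga'$. The map $H_r(\B_{\Ga'},\Q)=H_r(\Ga',\Q)\to H_r(\Ga,\Q)$ is onto. Now apply Theorem \ref{small} to $\Ga'$.
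\end{proof}

In particular, for a cocompact lattice $\Ga$ in $\PGSP_4(F)$ or $G_2(F)$, the space $H_2(\Ga,\Q)$ is spanned by classes of commuting pairs. Consequently every central extension of $\Ga$ by $\Z$ whose class has infinite order contains a Heisenberg group.

\end{document}
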